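\documentclass[11pt, letterpaper]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}

\newcommand{\NP}{\mathrm{NP}}
\newcommand{\RP}{\mathrm{RP}}
\newcommand{\BPP}{\mathrm{BPP}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\newenvironment{proof}{\noindent{\textbf{Proof.}}} {$\blacksquare$\vskip \belowdisplayskip}

\begin{document}

\title{Posterior Sampling in Latent Dirichlet Allocation\\ is Hard Whenever $\alpha<1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Latent Dirichlet allocation is the standard model for inferring the topics of a
document. Sontag and Roy showed that its posterior can be sampled in polynomial time
when the Dirichlet parameter $\alpha$ is at least $1$, and that sampling is NP-hard when
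$\alpha$ is exponentially small. They left open what happens in between. We prove that
sampling is NP-hard for every fixed $\alpha<1$. We also determine how well the
probability of a long document can be approximated in polynomial time. The reduction
adapts the padding argument in Roch's proof that maximum likelihood phylogeny is hard.
\end{abstract}

\section{Introduction}

Pritchard, Stephens and Donnelly~\cite{PSD00} and Blei, Ng and Jordan~\cite{BNJ03}
proposed to model a genome or a document as a mixture of $T$ sources whose proportions
follow a Dirichlet law. Under the name of latent Dirichlet allocation (LDA), the model
has become a basic tool of text analysis. Using it requires inference: given the topics
and a document of $N$ words, one wants the posterior law of the proportions, or the
probability of the document. In 2011, Sontag and Roy~\cite{SR11} showed that the cost of
inference depends on the Dirichlet parameter $\alpha$. If $\alpha\geq 1$, the posterior
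is log-concave and can be sampled in polynomial time. If $\alpha$ is exponentially small
in $N$, sampling is $\NP$-hard. They posed the remaining range as an open problem. That
range contains the sparse priors used in practice, such as $\alpha=0.1$ or $\alpha=50/T$
with many topics.

We show that the threshold is $\alpha=1$. Sampling is $\NP$-hard for every fixed
$\alpha<1$, and in fact whenever $\alpha\leq 1-T^{\delta-1}$ for some $\delta>0$, while
it takes polynomial time when $\alpha\geq 1-O(1/T)$. For fixed $\alpha<1$ and long
documents, we further show that the best factor within which the probability of a
document can be approximated in polynomial time is $N^{(1/4+o(1))(1-\alpha)T}$, unless
$\NP=\RP$. The lower bounds combine a padding argument of Roch~\cite{Ro06} with the
hardness of hypergraph vertex cover proved by Dinur, Guruswami, Khot and
Regev~\cite{DGKR05}.

The usual sampler for LDA is described in~\cite{GS04}, and estimators of document
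probabilities are compared in~\cite{WMSM09}. Inference is known to be tractable for very
short documents or under a treewidth bound~\cite{Ma20}, and sparse proportions can be
estimated when the topics are well conditioned~\cite{AGKMM16}. Finding a posterior mode
is $\NP$-hard~\cite{SR11}. When the topics themselves are unknown, maximum likelihood is
hard~\cite{AGM12}, and Tosh and Dasgupta~\cite{TD19} deduced that sampling is hard as
well. Their route is not available for known topics, because maximum likelihood is then a
convex problem.

\textsc{Remark.} As in~\cite{SR11}, hardness is meant in the worst case. We make no claim
about documents drawn from the model. Nor do we locate the boundary of polynomial time
within the narrow window where $(1-\alpha)T$ is unbounded but $T^{o(1)}$.

\section{Definitions and Results}

Each topic $t\in[T]$ is a rational probability vector $(\beta_{tv})_v$ on a finite
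vocabulary. A document is generated in three steps. Proportions $\theta$ are drawn from
the Dirichlet law with parameters $(\alpha,\ldots,\alpha)$. Topics $z_1,\ldots,z_N$ are
drawn independently from $\theta$. Then each word $w_i$ is drawn from topic $z_i$.
Writing $(\theta\beta)_v=\sum_t\theta_t\beta_{tv}$, the probability of the document is
\begin{equation*}
\prob_\alpha[w]=\E\prod_{i=1}^N(\theta\beta)_{w_i}.
\end{equation*}
An instance consists of $\beta$ and a document $w$, listed word by word, with
$\prob_\alpha[w]>0$. Let $N_t$ be the number of $i$ with $z_i=t$, and let
$(a)_j=a(a+1)\cdots(a+j-1)$. Integrating out $\theta$ gives
\begin{equation}\label{eq:joint}
\prob_\alpha[w,z]=\frac{1}{(T\alpha)_N}\prod_{i=1}^N\beta_{z_iw_i}\prod_{t=1}^T(\alpha)_{N_t}.
\end{equation}
Given $w$ and $z$, the vector $\theta$ is Dirichlet with parameters $\alpha+N_t$, so a
posterior sample of $z$ yields one of $\theta$. For a set $B$ of topics, we write
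$\theta(B)=\sum_{t\in B}\theta_t$.

The reduction of Sontag and Roy can be read off~\eqref{eq:joint}. Each topic used by $z$
costs a factor of $\alpha$. If this factor outweighs all the others, the posterior selects
a minimum set cover of the words, and this is why $\alpha$ must be exponentially small.
Roch~\cite{Ro06} met a similar obstacle in phylogenetics, where exponentially many
constant characters were known to make likelihood agree with parsimony~\cite{TS97}. He
added only polynomially many. The log-likelihood, divided by the logarithm of the
padding, then matches the parsimony score up to a small relative error, and this suffices
because parsimony is hard to approximate. (Chor and Tuller~\cite{CT06} gave an independent
proof from a gap problem.)

We follow Roch's plan with a different padding, made of topics that emit a single word.
Informally, if a word occurs $R$ times, the combined weight of its sources is fixed at
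$R\pm\sqrt R$. When the other sources supply all of that weight, the single-word topic is
confined to weights of order $\sqrt R$ instead of $R$. The prior density there is larger
by a factor of $R^{(1-\alpha)/2}$. Using many such topics in parallel turns this gain into
a large power of $R$, which takes over the role of $1/\alpha$.

To state the results, we let $\alpha$ depend on the number of topics.
\begin{definition}
A \emph{schedule} is a function $\alpha=\alpha(T)$ with positive rational values that is
computable in time polynomial in $T$. For an instance with $\alpha<1$, we set
\begin{equation*}
\tau=(1-\alpha)T,\qquad \Delta=\frac{\tau}{4}\ln N+\frac T2\ln\frac1\alpha .
\end{equation*}
A randomized estimate is required to be correct with probability at least $3/4$.
\end{definition}

\begin{theorem}\label{theo:1}
Fix $\delta,\eps\in(0,1/2)$ and a schedule with $\tau\geq T^\delta$ for all large $T$,
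for example a rational constant $\alpha<1$. The following problems are $\NP$-hard, even on
instances with $N\geq T^{1/\eps}$.
\begin{enumerate}
\item[(i)] Given also a set $B$ of topics, distinguish between
\begin{equation*}
\prob_\alpha[\theta(B)\geq1-\eps\,|\,w]\geq1-\eps
\qquad\text{and}\qquad
\prob_\alpha[\theta(B)\leq\eps\,|\,w]\geq1-\eps .
\end{equation*}
\item[(ii)] Estimate $\ln\prob_\alpha[w]$ with additive error at most $(1-\eps)\Delta$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:1}
For such a schedule, unless $\NP=\RP$, no randomized polynomial-time algorithm does any of
the following:
\begin{enumerate}
\item[(a)] sample $z$ within total variation distance $0.4$ of its posterior;
\item[(b)] output a probability vector that can be coupled with a posterior sample of
$\theta$ so that, with probability at least $0.6$, the two are within $\ell_1$ distance
$0.9$;
\item[(c)] output a probability vector within $\ell_1$ distance $0.9$ of the posterior
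mean of $\theta$.
\end{enumerate}
\end{corollary}

The second theorem shows that both the range of $\alpha$ and the error $\Delta$ are
essentially the right ones.
\begin{theorem}\label{theo:2}
Let $\alpha\in(0,1)$ be rational and part of the input.
\begin{enumerate}
\item[(i)] One can sample $z$ within total variation distance $\xi$ of its posterior, and
estimate $\prob_\alpha[w]$ within a factor of $1+\xi$, in randomized time polynomial in
the input size, $1/\xi$ and $\alpha^{-T}N^\tau$. This is polynomial time for any schedule
with $\tau$ bounded.
\item[(ii)] One can estimate $\ln\prob_\alpha[w]$ with additive error at most
$\Delta+\tau\ln(2T)+3$ in randomized polynomial time.
\end{enumerate}
\end{theorem}
If $T\geq2$ and $N\geq T^{1/\eps}$, the error in (ii) is at most $(1+8\eps)\Delta+3$,
which matches Theorem~\ref{theo:1}(ii).

\section{Proof of Theorem~\ref{theo:1}}

A set of vertices in a hypergraph $H$ is \emph{independent} if it contains no edge. Let
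$\iota(H)$ be the largest fraction of the vertices in an independent set. We derive the
theorem from two propositions. The first is our reduction, and the second is due
to~\cite{DGKR05}.

\begin{proposition}\label{prop:1}
Fix a schedule as in Theorem~\ref{theo:1}, a rational $\eps\in(0,1/10)$ and an integer
$k\geq1/\eps$. From any large enough $k$-uniform hypergraph $H$, one can construct in
polynomial time an instance with $N\geq T^{1/\eps}$, a set $B$ of topics and a rational
number $L$ with the following properties.
\begin{enumerate}
\item[(a)] If $\iota(H)\geq1-\eps^2$, then $\prob_\alpha[\theta(B)\geq1-5\eps\,|\,w]\geq1-\eps$
and $\ln\prob_\alpha[w]>L+(1-4\eps)\Delta$.
\item[(b)] If $\iota(H)\leq\eps^2$, then $\prob_\alpha[\theta(B)\leq5\eps\,|\,w]\geq1-\eps$
and $\ln\prob_\alpha[w]<L-(1-4\eps)\Delta$.
\end{enumerate}
\end{proposition}

\begin{proposition}[\cite{DGKR05}]\label{prop:2}
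For every $\eps\in(0,1/2)$ and every large enough fixed $k$, it is $\NP$-hard to
distinguish $k$-uniform hypergraphs with $\iota(H)\geq1-\eps$ from those with
$\iota(H)\leq\eps$.
\end{proposition}

Theorem~\ref{theo:1} follows on applying Proposition~\ref{prop:1} with a rational number
below $\eps/5$ in place of $\eps$, and Proposition~\ref{prop:2} with the square of that
number.

It is convenient to remove the constraint $\sum_t\theta_t=1$ in the standard way. For
$s>0$, let $\nu_s$ be the measure on $(0,\infty)^T$ with density
$\prod_t\big(x_t^{s-1}/\Gamma(s)\big)$. Put $|x|=\sum_tx_t$ and
$F(x)=\prod_i(x\beta)_{w_i}$. Under $e^{-|x|}\nu_\alpha$, the vector $x/|x|$ is Dirichlet
and is independent of $|x|$, which has the $\mathrm{Gamma}(T\alpha)$ law. Since $F$ is
homogeneous of degree $N$,
\begin{equation}\label{eq:Z}
Z_\alpha\equiv\int F(x)\,e^{-|x|}\,\nu_\alpha(dx)=(T\alpha)_N\,\prob_\alpha[w].
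\end{equation}
For the same reason, if $x$ has law $Fe^{-|x|}\nu_\alpha/Z_\alpha$, then $x/|x|$ has the
posterior law of $\theta$ and $|x|$ has the $\mathrm{Gamma}(N+T\alpha)$ law. We also use
the convex function $\varphi(y)=y-1-\ln y\geq0$, which satisfies
\begin{equation}\label{eq:phi}
\varphi(y)\geq h^2/4\ \text{ if }|y-1|\geq h,\ 0<h\leq1;
\qquad
\varphi(y)\leq2(y-1)^2\ \text{ if }y\geq1/2.
\end{equation}

We now choose the parameters of the reduction. Let $H$ have vertex set $[n]$ and edge set
$E$, and put $m=|E|$, $M=n+m$ and $\eta=1/(2k)$. Set
\begin{gather*}
T=M^{\lceil3/\delta\rceil},\qquad \alpha=\alpha(T),\qquad
K=\lfloor(T-M)/n\rfloor,\qquad \kappa=(1-\alpha)K,\\
S=T+\lceil\log_2(1/\alpha)\rceil,\qquad R=S^{\lceil2/\eps^2\rceil},\qquad
\gamma=\frac\kappa2\ln R+K\ln\frac1\alpha,
\end{gather*}
and let $\Lambda$ be an integer in $[\eps\gamma,\eps\gamma+2]$. Because $\alpha$ is
computable in polynomial time, $S$ and $R$ are polynomial in $M$. Asymptotic notation
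refers to $M\to\infty$, with $\eps$, $k$ and the schedule fixed, and is uniform in
everything else. We have $nK\geq T-2M$ and $\tau\geq M^3$, so $K\geq\kappa\geq M^2-2$.
Also $n\gamma\leq S(\ln R+S)$. It follows that
\begin{equation}\label{eq:scales}
\begin{gathered}
nK=(1-o(1))T,\qquad M=o(\kappa),\qquad \kappa=o(\gamma),\qquad n\gamma=o(R),\\
\ln(R/\alpha)=o(\gamma),\qquad \ln T\leq(\eps^2/2)\ln R .
\end{gathered}
\end{equation}

The vocabulary consists of a word $*$ and of $nK+m$ \emph{ordinary} words, namely the
pairs $(u,j)\in[n]\times[K]$ and the edges $e\in E$. The document contains $R$ copies of
each ordinary word and no copy of $*$. Thus $N=(nK+m)R$, and $T^{1/\eps}\leq R\leq N\leq TR$.
There are three kinds of topics.
\begin{itemize}
\item Each vertex $u$ has a topic, and these $n$ topics form the set $B$. The topic of $u$
gives weight $1$ to each word $(u,j)$, weight $1/(k-1)$ to each edge containing $u$, and
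weight $(\Lambda+1)/R$ to $*$. Its word probabilities are these weights divided by their
sum $d_u$. By~\eqref{eq:scales}, $d_u=(1+o(1))K$.
\item Each ordinary word has a \emph{private} topic, which emits only that word.
\item The remaining $T-M-nK\geq0$ topics emit only $*$.
\end{itemize}

We evaluate~\eqref{eq:Z} on this instance. Write the coordinate of the topic of $u$ as
$x_u=d_ub_u$, and let $b(e)=\sum_{u\in e}b_u$. For an ordinary word $v$, we have
$(x\beta)_v=a+s$, where $a$ is the coordinate of its private topic, $s=b_u$ if $v=(u,j)$,
and $s=b(e)/(k-1)$ if $v=e$. Let $G$ be a $\mathrm{Gamma}(R+1)$ variable, with density
$f(s)=s^Re^{-s}/R!$, and define for $s\geq0$
\begin{equation*}
\Phi(s)=\int_0^\infty\Big(\frac aR\Big)^{\alpha-1}f(s+a)\,da
=\E\Big[\Big(\frac{G-s}{R}\Big)^{\alpha-1};\,G>s\Big].
\end{equation*}
Note that $|x|$ is the sum of $(x\beta)_v$ over all words, including $*$. Integrating out
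a private topic therefore gives $R!\,R^{\alpha-1}\Phi(s)/\Gamma(\alpha)$, and integrating
out a topic of the third kind gives $1$. We obtain
\begin{equation}\label{eq:AJ}
\prob_\alpha[w]=A\,J,\qquad
A=\frac{1}{(T\alpha)_N}\Big(\frac{R!\,R^{\alpha-1}}{\Gamma(\alpha)}\Big)^{nK+m}
\prod_{u=1}^n\frac{d_u^\alpha}{\Gamma(\alpha)},\qquad
J=\int W\,d\rho,
\end{equation}
where $\rho$ is the measure on $(0,\infty)^n$ with density
$\prod_ub_u^{\alpha-1}e^{-b_u/R}$ and
\begin{equation*}
W(b)=e^{-\Lambda|b|/R}\prod_{u=1}^n\Phi(b_u)^K\prod_{e\in E}\Phi\Big(\frac{b(e)}{k-1}\Big).
\end{equation*}
The posterior law of $b$ is $W\rho/J$. The total mass of $\rho$ is
$(\Gamma(\alpha)R^\alpha)^n\leq(R/\alpha)^n$, and each unit cube in $(0,R]^n$ has mass at
least $(eR)^{-n}$. By~\eqref{eq:scales}, the logarithms of both bounds are $o(n\gamma)$ in
absolute value.

The next three claims show that $\ln J/(n\gamma)$ is close to $\iota(H)$. The first one
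describes $\Phi$.

\begin{claim}\label{claim:1}
The following bounds hold when $M$ is large.
\begin{enumerate}
\item[(a)] $K\ln\Phi(s)\leq\gamma$ for all $s$.
\item[(b)] $K\ln\Phi(s)\leq o(\gamma)$ for $s\leq(1-\eta)R$.
\item[(c)] $\Phi(s)\leq e^{-\eta^2R/5}$ for $s\geq(1+\eta)R$.
\item[(d)] $\Phi(s)\geq1/6$ for $s\leq R+1$, and $K\ln\Phi(s)\geq-o(\gamma)$ for $s\leq1$.
\item[(e)] $K\ln\Phi(s)\geq(1-\eps^2-o(1))\gamma$ on some interval $Q\subseteq(0,R]$ of
length $1$.
\end{enumerate}
\end{claim}
\begin{proof}
We have $f(s)=f(R)e^{-R\varphi(s/R)}$, and $e^{-1}R^{-1/2}\leq f(R)\leq R^{-1/2}$ by
Stirling's bounds. The mean and the variance of $G$ both equal $R+1$.

(a) The function $a^{\alpha-1}$ is decreasing, while $f(s+\cdot)$ is at most $R^{-1/2}$
and has integral at most $1$. So $\Phi(s)$ can only increase if $f(s+\cdot)$ is replaced
by $R^{-1/2}$ on $(0,\sqrt R)$ and by $0$ elsewhere. This gives
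$\Phi(s)\leq R^{(1-\alpha)/2}/\alpha=e^{\gamma/K}$.

(b) For $0<h\leq R$, splitting the integral at $a=h$ gives
\begin{equation}\label{eq:split}
\Phi(s)\leq\frac R\alpha\,\max_{[s,s+h]}f+\Big(\frac Rh\Big)^{1-\alpha}\prob[G>s+h].
\end{equation}
Take $h=\eta R/2$. By~\eqref{eq:phi}, the first term is at most
$(R/\alpha)e^{-\eta^2R/16}$, which is below $1/K$ because $\ln(KR/\alpha)=o(R)$. Hence
$\Phi(s)\leq(1+1/K)(2/\eta)^{1-\alpha}$, and
$K\ln\Phi(s)\leq1+\kappa\ln(2/\eta)=o(\gamma)$.

(c) Take $h=R$ in~\eqref{eq:split}. The first term is at most $(R/\alpha)e^{-\eta^2R/4}$.
The second is at most $\prob[G>2R]\leq e^{-R}\,\E e^{G/2}=2^{R+1}e^{-R}$. Their sum is
below $e^{-\eta^2R/5}$ for large $M$.

(d) For every $s$, we have $\Phi(s)\geq2^{\alpha-1}\prob[s<G\leq2R]$. If $s\leq R+1$, the
probability is at least $1/3$ by the central limit theorem. If $s\leq1$, it is $1-O(1/R)$
by Chebyshev's inequality, so $K\ln\Phi(s)\geq-\kappa\ln2-o(1)$.

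(e) Suppose first that $\alpha\leq1/2$, and take $Q=[R-1,R]$. For $s\in Q$ and
$0<a\leq\sqrt R$, \eqref{eq:phi} gives $f(s+a)\geq e^{-3}R^{-1/2}$. Thus
$\Phi(s)\geq e^{-3}R^{(1-\alpha)/2}/\alpha$, and
$K\ln\Phi(s)\geq\gamma-3K\geq\gamma-6\kappa$.

Suppose now that $\alpha>1/2$. Put $D=T\sqrt R$ and take $Q=[R-D-1,R-D]$. With probability
at least $1-2/T^2$ we have $|G-R-1|<D$, and then $0<G-s\leq3D$ for $s\in Q$. Hence
\begin{equation*}
\Phi(s)\geq\Big(1-\frac2{T^2}\Big)\Big(\frac{\sqrt R}{3T}\Big)^{1-\alpha}.
\end{equation*}
By convexity, $\ln(1/\alpha)\leq(1-\alpha)\ln4$ on $[1/2,1]$. So
$K\ln\Phi(s)\geq\gamma-\kappa\ln(12T)-o(1)$. Finally, $\kappa\ln T\leq\eps^2\gamma$
by~\eqref{eq:scales}.
\end{proof}

\begin{claim}\label{claim:2}
We have $\ln J/(n\gamma)\geq(1-\eps-\eps^2)\,\iota(H)-o(1)$.
\end{claim}
\begin{proof}
Let $I$ be a largest independent set. Consider the unit cube on which $b_u\in Q$ for
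$u\in I$ and $b_u\in(0,1]$ for $u\notin I$. Every edge has a vertex outside $I$, so
$b(e)/(k-1)\leq R+1$ on this cube. By parts (d) and (e) of Claim~\ref{claim:1},
\begin{align*}
\ln W(b)&\geq-\Lambda\Big(|I|+\frac nR\Big)+(1-\eps^2)\gamma|I|-o(n\gamma)-m\ln6\\
&\geq(1-\eps-\eps^2)\gamma|I|-o(n\gamma).
\end{align*}
The cube has $\rho$-mass at least $e^{-o(n\gamma)}$, and the claim follows.
\end{proof}

\begin{claim}\label{claim:3}
Let $I(b)=\{u:b_u>(1-\eta)R\}$ and $\bar b=|b|/(nR)$. If $I(b)$ is independent, then
\begin{equation*}
\frac{\ln W(b)}{n\gamma}\leq\frac{|I(b)|}{n}-\eps\bar b+o(1).
\end{equation*}
If it is not, then $\ln W(b)/(n\gamma)\leq-1$ for large $M$. In particular,
$\ln J/(n\gamma)\leq\iota(H)+o(1)$.
\end{claim}
\begin{proof}
By parts (a) and (b) of Claim~\ref{claim:1}, the vertex factors contribute at most
$\gamma|I(b)|+o(n\gamma)$ to $\ln W(b)$. By part (a), the edge factors contribute at most
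$m\gamma/K=o(n\gamma)$. The remaining term is $-\Lambda n\bar b\leq-\eps n\gamma\bar b$.
This proves the displayed bound. If $I(b)$ contains an edge $e$, then
\begin{equation*}
\frac{b(e)}{k-1}\geq\frac{k(1-\eta)}{k-1}\,R=\Big(1+\frac1{2(k-1)}\Big)R\geq(1+\eta)R.
\end{equation*}
Using part (c) for this edge gives $\ln W(b)\leq(1+o(1))n\gamma-\eta^2R/5$, which is below
$-n\gamma$ because $n\gamma=o(R)$. The bound on $J$ follows since $\rho$ has total mass at
most $e^{o(n\gamma)}$.
\end{proof}

\begin{proof} \textbf{(Proposition~\ref{prop:1})}
Suppose that $\iota(H)\geq1-\eps^2$. Claim~\ref{claim:2} gives $\ln J\geq(1-2\eps)n\gamma$
for large $M$. By Claim~\ref{claim:3}, the event $|I(b)|<(1-3\eps)n$ then has posterior
probability at most $e^{-(\eps-o(1))n\gamma}=o(1)$. Outside this event,
$\bar b\geq(1-3\eps)(1-\eta)\geq1-4\eps$.

Suppose instead that $\iota(H)\leq\eps^2$. Claims~\ref{claim:2} and~\ref{claim:3} give
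$-o(n\gamma)\leq\ln J\leq\eps n\gamma$ for large $M$. On the event $\bar b>2\eps$,
Claim~\ref{claim:3} gives $\ln W(b)\leq(-\eps^2+o(1))n\gamma$. So this event has posterior
probability $o(1)$.

In both cases $|x|$ has the $\mathrm{Gamma}(N+T\alpha)$ law, and
$N+T\alpha=(1+o(1))nKR$. By Chebyshev's inequality, with posterior probability $1-o(1)$,
\begin{equation*}
\theta(B)=\frac{1}{|x|}\sum_{u=1}^nd_ub_u=(1+o(1))\,\bar b .
\end{equation*}
This proves the two statements about $\theta(B)$.

For the likelihood, let $L$ be a rational number within $1$ of
$\ln A+(1-\eps)n\gamma/2$. It can be computed in polynomial time from~\eqref{eq:AJ}. Our
bounds on $\ln J$ show that $\ln\prob_\alpha[w]$ lies above $L$ in the first case and below
$L$ in the second, at distance at least $(1-3\eps)n\gamma/2-1$. Since $N\leq TR$,
\eqref{eq:scales} gives
\begin{equation*}
2\Delta\leq\Big(1+\frac{\eps^2}2\Big)\Big(\frac\tau2\ln R+T\ln\frac1\alpha\Big)
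=\Big(1+\frac{\eps^2}2\Big)\frac TK\,\gamma\leq(1+\eps^2)\,n\gamma .
\end{equation*}
The distance is therefore at least $(1-3\eps-\eps^2)\Delta-1$. This exceeds
$(1-4\eps)\Delta$ for large $M$, because $\Delta\to\infty$.
\end{proof}

\begin{proof} \textbf{(Proposition~\ref{prop:2})}
The completeness and soundness lemmas of~\cite[Section 4]{DGKR05} prove the following for
every $k\geq3$ and every small $\eps'>0$. Given a $k$-uniform hypergraph with vertex
weights summing to $1$, it is $\NP$-hard to decide whether some independent set has weight
at least $1-1/(k-1-\eps')$ or every independent set has weight below $\eps'$. As noted
there, weights can be removed by duplication. If there are $n_0$ vertices, replace a
vertex of weight $p$ by $\lceil pn_0/\eps'\rceil$ copies, and replace each edge by all
choices of one copy of each of its vertices. A maximal independent set contains all or
none of the copies of each vertex, and the relative weight of any set of original vertices
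changes by at most $\eps'$. It remains to take $k$ large and $\eps'$ small.
\end{proof}

\begin{proof} \textbf{(Corollary~\ref{cor:1})}
Apply Theorem~\ref{theo:1}(i) with $\eps=1/200$. The posterior mean of $\theta(B)$ is at
least $0.99$ in one case and at most $0.01$ in the other. Two probability vectors within
$\ell_1$ distance $0.9$ give $B$ masses that differ by at most $0.45$. So, given an
algorithm for (b) or (c), comparing the mass of $B$ with $1/2$ tells the cases apart with
probability at least $0.59$.

For (a), let $N_B=\sum_{t\in B}N_t$. The quantity
$\E[\theta(B)\,|\,w,z]=(N_B+|B|\alpha)/(N+T\alpha)$ is within $T/N$ of $N_B/N$. By Markov's
inequality, $N_B/N$ is on the correct side of $1/2$ with posterior probability at least
$0.98-2T/N\geq0.95$. The sampler thus decides correctly with probability at least $0.55$.
In all three cases repetition gives $\NP\subseteq\BPP$, which implies $\NP=\RP$.
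\end{proof}

\section{Proof of Theorem~\ref{theo:2}}

Both algorithms compare the prior with the uniform prior $\alpha=1$, and they rest on two
propositions. The sampling part of the first is the observation of~\cite{SR11}. The second
confines $Z_\alpha/Z_1$ to an interval that can be found by convex optimization.

\begin{proposition}[\cite{DFK91,LV06,SR11}]\label{prop:3}
For $\alpha=1$, one can sample $z$ within total variation distance $\xi$ of its posterior,
and estimate $Z_1$ within a factor of $1+\xi$, in randomized time polynomial in the input
size and $1/\xi$.
\end{proposition}

\begin{proposition}\label{prop:4}
Let $0<\alpha<1$ and $V(x)=|x|-\ln F(x)$. The function $V(x)-\sum_t\ln x_t$ has a unique
minimizer $x^*$ on $(0,\infty)^T$. It satisfies $x^*_t\geq1$ for all $t$ and $|x^*|=N+T$.
With $\Pi=\prod_t(x_t^*)^{\alpha-1}$, we have
\begin{equation*}
\Gamma(\alpha)^{-T}\,2^{-\tau}\,\Pi\;\leq\;\frac{Z_\alpha}{Z_1}\;\leq\;e^{9/2}\,T^\tau\,\Pi^{1/2}.
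\end{equation*}
\end{proposition}

The function in Proposition~\ref{prop:4} is strictly convex and tends to $+\infty$ at the
boundary of the orthant and at infinity, so $x^*$ exists and is unique. Put
$\mu_i=(x^*\beta)_{w_i}$. The first-order conditions read
\begin{equation}\label{eq:kkt}
\sum_{i=1}^N\frac{\beta_{tw_i}}{\mu_i}=1-\frac1{x^*_t}\qquad(t\in[T]).
\end{equation}
The left side is nonnegative, so $x_t^*\geq1$. Multiplying by $x_t^*$ and summing over $t$
gives $|x^*|=N+T$. Define
\begin{equation*}
r_i(x)=\frac{(x\beta)_{w_i}}{\mu_i},\qquad
U(x)=\sum_{t=1}^T\frac{x_t}{x_t^*}+\sum_{i=1}^N\varphi(r_i(x)).
\end{equation*}
By~\eqref{eq:kkt}, $\sum_ir_i(x)=|x|-\sum_tx_t/x_t^*$, so $U-V$ is constant. Hence
\begin{equation}\label{eq:ratio}
\frac{Z_\alpha}{Z_1}=\frac{\int e^{-U}d\nu_\alpha}{\int e^{-U}dx}.
\end{equation}
The function $U$ is convex and $U(x^*)=T$. We need two further facts about it. The first
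is a standard consequence of convexity.

\begin{claim}\label{claim:4}
For $0<\lambda<1$, we have
$\int e^{-\lambda U}dx\leq\lambda^{-T}e^{(1-\lambda)T}\int e^{-U}dx$.
\end{claim}
\begin{proof}
The map $x\mapsto(1-\lambda)x^*+\lambda x$ sends the orthant into itself and has Jacobian
$\lambda^T$. Therefore
\begin{equation*}
\int e^{-U}dx\geq\lambda^T\int e^{-U((1-\lambda)x^*+\lambda x)}dx
\geq\lambda^Te^{-(1-\lambda)T}\int e^{-\lambda U}dx,
\end{equation*}
where the last step uses the convexity of $U$.
\end{proof}

\begin{claim}\label{claim:5}
Let $Y=\prod_t\big(0,\sqrt{x_t^*}/T\big]$. For all $x\in(0,\infty)^T$ and $y\in Y$,
\begin{equation*}
U(x+y)\leq(1+1/T)\,U(x)+5/2 .
\end{equation*}
\end{claim}
\begin{proof}
Since $x^*_t\geq1$, we have $\sum_ty_t/x_t^*\leq1$. By the Cauchy--Schwarz inequality,
$(y\beta)_{w_i}^2\leq T^{-2}\mu_i\sum_t\beta_{tw_i}$. So~\eqref{eq:kkt} gives
\begin{equation*}
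\sum_ir_i(y)^2\leq\frac1{T^2}\sum_t\sum_i\frac{\beta_{tw_i}}{\mu_i}\leq\frac1T .
\end{equation*}
Next, $\varphi'\leq0$ on $(0,1]$ and $\varphi''\leq1$ on $[1,\infty)$. For $p>0$ and
$r\geq0$, this gives $\varphi'(p+r)\leq\max\{\varphi'(p),0\}+r$. It also shows that
$2\varphi-(\varphi')^2$ is nondecreasing on $[1,\infty)$, so that
$\max\{\varphi'(p),0\}\leq\sqrt{2\varphi(p)}$. By convexity,
\begin{equation*}
\varphi(p+r)-\varphi(p)\leq r\varphi'(p+r)\leq r\sqrt{2\varphi(p)}+r^2
\leq\frac{\varphi(p)}T+\Big(\frac T2+1\Big)r^2 .
\end{equation*}
Apply this with $p=r_i(x)$ and $r=r_i(y)$, and sum over $i$. We get
$U(x+y)-U(x)\leq1+U(x)/T+(T/2+1)/T$, which proves the claim.
\end{proof}

\begin{proof} \textbf{(Proposition~\ref{prop:4})}
Only the two inequalities remain. Let $\E_1$ denote expectation under the probability
density proportional to $e^{-U}$. By Claim~\ref{claim:4} and Jensen's inequality,
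$(1-\lambda)\E_1U\leq T\ln(1/\lambda)+(1-\lambda)T$. Letting $\lambda\to1$ gives
$\E_1U\leq2T$, and so $\E_1\sum_tx_t/x_t^*\leq2T$. By~\eqref{eq:ratio}, the inequality of
arithmetic and geometric means, and Jensen's inequality,
\begin{equation*}
\frac{Z_\alpha}{Z_1}=\frac{\Pi}{\Gamma(\alpha)^T}\,\E_1\prod_t\Big(\frac{x_t}{x_t^*}\Big)^{\alpha-1}
\geq\frac{\Pi}{\Gamma(\alpha)^T}\,\E_1\Big[\Big(\frac1T\sum_t\frac{x_t}{x_t^*}\Big)^{-\tau}\Big]
\geq\frac{2^{-\tau}\,\Pi}{\Gamma(\alpha)^T}.
\end{equation*}

For the upper bound, take $\lambda=T/(T+1)$. By the beta integral, the convolution of
$\nu_\alpha$ and $\nu_{1-\alpha}$ is Lebesgue measure on the orthant.
Claims~\ref{claim:5} and~\ref{claim:4} then give
\begin{align*}
\nu_{1-\alpha}(Y)\int e^{-U}d\nu_\alpha
&\leq e^{5/2}\iint e^{-\lambda U(x+y)}\,\nu_\alpha(dx)\,\nu_{1-\alpha}(dy)\\
&=e^{5/2}\int e^{-\lambda U}dx\;\leq\;e^{9/2}\int e^{-U}dx .
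\end{align*}
Finally, $\nu_{1-\alpha}(Y)=T^{-\tau}\Pi^{-1/2}\,\Gamma(2-\alpha)^{-T}$ and
$\Gamma(2-\alpha)\leq1$.
\end{proof}

\begin{proof} \textbf{(Proposition~\ref{prop:3})}
Consider a full-dimensional polytope given by rational inequalities. In randomized time
polynomial in its description and $1/\xi$, one can estimate its volume within a factor of
$1+\xi$~\cite{DFK91} and sample from it within total variation distance $\xi$ of the
uniform law~\cite{LV06}. Apply this to the set of
$(\theta_1,\ldots,\theta_{T-1},y_1,\ldots,y_N)$ such that $\theta$ is in the simplex and
$0\leq y_i\leq(\theta\beta)_{w_i}$ for all $i$. Its volume is $\prob_1[w]/(T-1)!$, and a
uniform point projects to a posterior sample of $\theta$. Given $\theta$ and $w$, the $z_i$
are independent with probabilities proportional to $\theta_t\beta_{tw_i}$.
\end{proof}

\begin{proof} \textbf{(Theorem~\ref{theo:2})}
(i) By~\eqref{eq:joint}, the posterior of $z$ is obtained from the posterior for
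$\alpha=1$ by reweighting with $q(z)=\prod_t(\alpha)_{N_t}/N_t!$. Moreover, $Z_\alpha/Z_1$
is the mean of $q$ under the posterior for $\alpha=1$. For $1\leq j\leq N$, Bernoulli's
inequality gives
\begin{equation*}
1\geq\frac{(\alpha)_j}{j!}=\alpha\prod_{l=2}^j\Big(1-\frac{1-\alpha}l\Big)
\geq\alpha\prod_{l=2}^j\Big(1-\frac1l\Big)^{1-\alpha}\geq\alpha N^{\alpha-1}.
\end{equation*}
So $q_0\leq q\leq1$, where $q_0=\alpha^TN^{-\tau}$. To sample, draw $z$ by
Proposition~\ref{prop:3} and accept it with probability $q(z)$, making at most
$\lceil q_0^{-1}\ln(2/\xi)\rceil$ attempts. To estimate $Z_\alpha/Z_1$, average $q$ over
$O(q_0^{-1}\xi^{-2})$ draws; Chebyshev's inequality applies because the variance of $q$ is
at most its mean. In both cases, each draw is made to total variation accuracy a small
multiple of $\xi$ divided by the number of draws. If $\tau$ is bounded along a schedule,
then $\alpha\geq1/2$ for all but finitely many $T$, and then $q_0^{-1}\leq(4N)^\tau$.

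(ii) Proposition~\ref{prop:4} places $\ln(Z_\alpha/Z_1)$ in an explicit interval. We have
$\Gamma(\alpha)\leq1/\alpha$. Since $|x^*|=N+T$, concavity of the logarithm gives
$-\ln\Pi\leq\tau\ln(1+N/T)\leq\tau\ln(2N)$. The half-length of the interval is therefore
at most
\begin{equation*}
\frac94+\frac\tau2\ln(2T)+\frac T2\ln\frac1\alpha+\frac\tau4\ln(2N)
\leq\Delta+\tau\ln(2T)+\frac94 .
\end{equation*}
To locate its midpoint, note that the convex function $V(x)-\sum_t\ln x_t$ exceeds its
minimum by at least $\sum_t\varphi(x_t/x_t^*)$, by~\eqref{eq:kkt} and the convexity of
$V$. The ellipsoid method~\cite{GLS88} minimizes this function over $[1,N+T]^T$ with error
below $1/(400T^2)$ in polynomial time. By~\eqref{eq:phi}, that determines $\ln\Pi$ within
$1/4$. Estimate $\ln Z_1$ within $1/4$ by Proposition~\ref{prop:3}, add the midpoint, and
subtract $\ln(T\alpha)_N$, computing the remaining constants within $1/4$.
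By~\eqref{eq:Z}, the result is within $\Delta+\tau\ln(2T)+3$ of $\ln\prob_\alpha[w]$.
\end{proof}

\end{document}
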